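\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lap}{\lessapprox}
\newcommand{\np}[1]{\|#1\|_{(p)}}
\newcommand{\Com}{\mathrm{Com}}

\title{A short proof that the $3D$ Ising-Kac dynamics converges to $\Phi^4_3$}
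\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grazieschi, Matetski and Weber proved that the coarse-grained magnetisation of the three-dimensional Ising-Kac model, run under Glauber dynamics close to the mean-field critical temperature, converges to the dynamical $\Phi^4_3$ model. Their argument uses a discretised regularity structure and a separate theory of multiple martingale integrals. We give a short proof which needs neither.

The magnetisation is treated as a smooth function on the continuous torus, and is compared by Gronwall's lemma with the solution of the mollified $\Phi^4_3$ equation. Renormalised powers are defined as the martingale parts of Hermite polynomials. All their singular products are then bounded by one application of It\^o's formula.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

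This article concerns Ising spins on a three-dimensional periodic lattice of side about $2\ga^{-4}$, which interact over distances of order $\ga^{-1}$ and evolve by Glauber dynamics. For a suitably tuned temperature, the rescaled local magnetisation converges as $\ga\to0$ to the renormalised solution of
\begin{equation}\label{eq:phi4}
(\partial_t-\Delta)\Phi=-\tfrac13\Phi^3+A\Phi+\sqrt2\,\xi,\qquad x\in\T^3,
\end{equation}
with $\xi$ a space-time white noise. This theorem is due to Grazieschi, Matetski and Weber \cite{GMW}. Our aim is to prove it by simpler means.

Long-range interactions of this type go back to \cite{KUH}. The limit \eqref{eq:phi4} was derived in one dimension in \cite{BPRS,FR}, and was conjectured in dimensions two and three in \cite{GLP}. Mourrat and Weber \cite{MW2} settled the two-dimensional case. In three dimensions even the meaning of \eqref{eq:phi4} is delicate. Local solutions were constructed in \cite{Hai} and, with the paracontrolled calculus of \cite{GIP}, in \cite{CC}. Explosion was ruled out in \cite{MW3}; see also \cite{MoW}.

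The proof in \cite{GMW} is the only one we know of. It enlarges the regularity structure of \eqref{eq:phi4} to accommodate the quintic term of the flip rates, and discretises it following \cite{EH,HM}. The resulting model is expanded into diagrams, indexed by all the ways in which jumps of the noise can coincide. These are bounded with the multiscale theory of the companion article \cite{GMW2}.

Our proof rests on three observations. Write $\eps=\ga^3$ for the rescaled range of the interaction.

First, the lattice can be removed from the equation. Its mesh $\eps^{4/3}$ is much finer than the scale $\eps$ on which the magnetisation varies, so the magnetisation solves a continuum equation up to an error smaller than every power of $\eps$. We compare this equation directly with the mollified version of \eqref{eq:phi4}. Both solutions are smooth, so no fixed point has to be constructed.

Second, the noise is closer to Gaussian than a crude bound suggests. Its bracket and its jumps deviate from those of a Wiener process by a relative amount $\eps^{1/2}$. But both deviations carry a factor of the spin, and averaging the spin gains another $\eps^{1/2}$ (Lemma~\ref{lem:spins}).

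Third, we define renormalised powers as the \emph{martingale parts} of the usual Hermite polynomials. It\^o's formula shows that they obey the Gaussian product rule up to a martingale and a drift of relative size $\eps$. The largest singular product has size $\eps^{-1/2}$, so this drift can be discarded by a pointwise bound, and no diagrams with higher contractions appear. The only drifts that matter are those removed from the square and the cube. Together they shift the constant $A$ by a finite amount.

Several ideas are borrowed. The use of martingales with a frozen terminal time, and the change of the flip rates after a stopping time, come from \cite{MW2}. Averaging the spins with a slightly finer kernel, the use of the fixed size of the jumps, and the observation that the bracket causes a finite shift are from \cite{GMW,GMW2}. The decomposition in Section~\ref{sec:phi4} is the paracontrolled ansatz of \cite{GIP,CC}, arranged as in \cite{MW3}. Expanding the non-linearity in Hermite polynomials is standard in work on weak universality \cite{HX,FG,EX}, and martingale bounds for Gaussian Wick powers appear in \cite{MWX,BG}.

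No result of \cite{GMW} or \cite{GMW2} is used. Apart from textbook facts about Besov spaces and martingales, we quote only the existence of the limit object (Theorem~\ref{thm:phi4}).

\subsection{Structure of the article}

Section~\ref{sec:model} introduces the dynamics and states Theorem~\ref{thm:main}. Section~\ref{sec:phi4} recalls the meaning of \eqref{eq:phi4} and proves the deterministic comparison estimate. Section~\ref{sec:mart} collects properties of the driving martingales, and Section~\ref{sec:moments} bounds the renormalised products. The non-linearity is identified in Section~\ref{sec:nonlin}, and the proof is completed in Section~\ref{sec:proof}. Elementary facts about the kernels and constants are in Appendix~\ref{sec:kernels}.

\subsection{Notation}

We set $\T^3=(\R/2\Z)^3$ and $\hat f(\om)=\int f(x)e^{-\pi i\om\cdot x}\dd x$. Functions on $\R^3$ are identified with their periodisations. The Littlewood-Paley blocks are $\Delta_j$, $j\ge-1$, and $\Delta_j^*=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$. The letter $\ell$ denotes a length scale, and $\ell=2^{-j}$ whenever $\Delta_j$ appears. The norm of $\CC^s$ is $\|f\|_s=\sup_j\ell^{-s}\|\Delta_jf\|_\infty$. With $f\prec g=\sum_{i<j-1}\Delta_if\,\Delta_jg$ and $f\circ g=\sum_j\Delta_jf\,\Delta_j^*g$ we have $fg=f\prec g+f\circ g+g\prec f$. Bony's estimates \cite{BCD} read
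\begin{gather*}
\|f\prec g\|_s\lesssim\|f\|_\infty\|g\|_s,\qquad
\|f\prec g\|_{s+s'}\lesssim\|f\|_{s'}\|g\|_s\quad(s'<0),\\
\|f\circ g\|_{s+s'}\lesssim\|f\|_{s'}\|g\|_s\quad(s+s'>0).
\end{gather*}
The norm of $L^p(\Omega)$ is $\np{\cdot}$, and bounds involving it are asserted for all $2\le p<\infty$. By Besov embedding, if $\np{\Delta_jf(x)}\le\ell^s$ for all $j,x$, then $\|f\|_{s-4/p}$ is bounded in $L^p(\Omega)$.

A time horizon $T$ is fixed throughout. Constants in $\lesssim$ may depend on $T$ and $p$, but not on $\ga$. We also fix a small $\kappa>0$. We write $x\lap y$, or $x=O^*(y)$, if $|x|\lesssim\eps^{-C\kappa}y$ for a numerical constant $C$. Only finitely many such constants occur, and $\kappa$ is so small that each $C\kappa$ is below $10^{-3}$. A quantity is $O(\eps^\infty)$ if it is $O(\eps^n)$ for all $n$. The abbreviation w.h.p.\ means with probability tending to one as $\ga\to0$.

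Finally, put
\[
\rho(t)=\sqrt t+\eps,\qquad B_\ell(x)=\ell^{-3}(1+|x|/\ell)^{-5}.
\]
A \emph{bump of width $\ell$} is the convolution of $B_\ell$ with a probability measure. For bounded $\ell,\ell'$ one has $B_\ell*B_{\ell'}\lesssim B_{\ell+\ell'}$.

\section{The Ising-Kac dynamics}\label{sec:model}

We work in macroscopic units from the start. Let
\[
N=\lfloor\ga^{-4}\rfloor,\qquad a=\frac2{2N+1},\qquad\eps=\ga^3,\qquad\Lambda=(a\Z/2\Z)^3\subset\T^3 .
\]
For $f$ on $\Lambda$ write $\la f\ra=a^3\sum_{y\in\Lambda}f(y)$, and let $\iota f$ be the distribution $\varphi\mapsto\la f\varphi\ra$.

Let $\fK:\R^3\to[0,1]$ be smooth, compactly supported and rotation invariant, with $\fK(0)=0$, $\int\fK=1$ and $\int|x|^2\fK=6$. Put $K_\ga(x)=\varkappa_\ga(\ga/a)^3\fK(\ga x/a)$, with $\varkappa_\ga$ chosen so that $\la K_\ga\ra=1$. Given spins $\sigma(t,y)\in\{\pm1\}$, $y\in\Lambda$, define for all $x\in\T^3$
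\[
X_\ga(t,x)=\eps^{-1}\la K_\ga(x-\cdot)\,\sigma(t)\ra,\qquad m=\tanh(\beta\eps X_\ga).
\]
The spin at $y$ flips at rate
\begin{equation}\label{eq:rate}
\frac{1-\sigma(t,y)\,m(t,y)}{2\eps^2}.
\end{equation}
This is the Glauber dynamics at inverse temperature $\beta$, sped up by $\ga^{-6}$. The restriction of $X_\ga$ to $\Lambda$ is the field studied in \cite{GMW}. (There the mesh is called $\eps$, and the range $a/\ga\approx\ga^3$ is called $\mathfrak e$.)

\subsection{The convergence theorem}

Let $\hat K_\ga(\om)=\la K_\ga e^{-\pi i\om\cdot}\ra$. With sums over $\{-N,\dots,N\}^3\setminus\{0\}$, define
\begin{equation}\label{eq:constants}
\begin{aligned}
\fc^{(2)}&=\frac{\ga^6}8\sum_\om\frac{\hat K_\ga(\om)^2}{1-\hat K_\ga(\om)},\\
\fc^{(1)}&=-\frac{\ga^{18}}{32}\sum_{\om_1,\om_2}\frac{\hat K_\ga(\om_1)^2\,\hat K_\ga(\om_2)^2}{(1-\hat K_\ga(\om_1))(1-\hat K_\ga(\om_2))}\;\frac{\hat K_\ga(\om_1+\om_2)}{3-\hat K_\ga(\om_1)-\hat K_\ga(\om_2)-\hat K_\ga(\om_1+\om_2)} .
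\end{aligned}
\end{equation}
For real numbers $A$ and $\fc^{(0)}$ we take
\begin{equation}\label{eq:beta}
\beta=1+\ga^6(\fc+A),\qquad\fc=\fc^{(2)}+\fc^{(1)}+\fc^{(0)} .
\end{equation}

\begin{theorem}\label{thm:main}
There is a number $\fc^{(0)}$ with the following property. Let $A\in\R$, and let the initial configurations be such that $\iota X_\ga(0)\to X^0$ in $\CD'(\T^3)$ and
\begin{equation}\label{eq:initial}
\bigl|\bigl\la X_\ga(0)\,\ell^{-3}\varphi\bigl((\cdot-x)/\ell\bigr)\bigr\ra\bigr|\lesssim(\ell\vee\eps)^{-4/7},
\end{equation}
uniformly in $x\in\Lambda$, $\ell\in[a,1]$ and $\varphi$ supported in the unit ball with $\|\varphi\|_{C^1}\le1$. Then $\iota X_\ga$ converges in law to the solution $\Phi$ of \eqref{eq:phi4} started from $X^0$. The convergence holds in the Skorokhod space $D(\R_+,H^{-3}(\T^3))$, and hence in $D(\R_+,\CD'(\T^3))$.

Moreover, the denominators in \eqref{eq:constants} are positive for small $\ga$, and $\eps\fc^{(2)}$ and $\fc^{(1)}/\log\eps$ have finite limits.
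\end{theorem}

\begin{remark}
The initial states in \cite{GMW} are assumed to be bounded and convergent in discrete H\"older norms with exponents in $(-\frac47,-\frac12)$. This implies our two hypotheses.
\end{remark}

\begin{remark}
In the arXiv version of \cite{GMW}, the sum $\fc^{(1)}$ is printed with the prefactor $\ga^{18}/16$ and the last denominator $1-\hat K_\ga(\om_1)-\hat K_\ga(\om_2)+\hat K_\ga(\om_1+\om_2)$. We take this to be a misprint, and prove the theorem with \eqref{eq:constants}. The logarithmic constant used in the proof there is $-4\fc''_\ga$, where $\fc''_\ga$ is a real-space integral. Up to convergent terms, its Fourier form is our $\fc^{(1)}$.
\end{remark}

\subsection{A mild equation on the continuous torus}

Fix a radial Schwartz function $\chi$ such that $\hat\chi$ is compactly supported and equals $1$ near $0$. Let $\chi_\ell=\ell^{-3}\chi(\cdot/\ell)$ and $\psi=\chi_{\eps^{1+\kappa}}$.

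We call $f$ \emph{smooth at scale $\ell$} if $\|\nabla^nf\|_\infty\lesssim_n\eps^{-C}\ell^{-n}$ for all $n$, with $C$ independent of $n$. Then $|\hat f(\om)|\lesssim_n\eps^{-C}|\ell\om|^{-n}$. Since $a\approx\eps^{4/3}$, this bound and Poisson summation give
\begin{equation}\label{eq:smooth}
\begin{aligned}
\la f\ra&=\textstyle\int f+O(\eps^\infty)&&\text{if $f$ is smooth at scale $\eps^{1+\kappa}$},\\
\psi*f&=f+O(\eps^\infty)\ \text{ in every $C^n$}&&\text{if $f$ is smooth at scale $\eps$}.
\end{aligned}
\end{equation}
In particular $\varkappa_\ga=1+O(\eps^\infty)$. From now on we use the probability density $K=K_\ga/\varkappa_\ga$ and the field $X=X_\ga/\varkappa_\ga$. The factor $\varkappa_\ga$ is absorbed into $\beta$, which changes $\fc$ by $O(\eps^\infty)$. Because $|\sigma|=1$, we always have $\|\nabla^nX\|_\infty\lesssim\eps^{-1-n}$. Thus $X$ and $m$ are smooth at scale $\eps$.

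Let $h=\sqrt2\,\eps a^{3/2}\approx\eps^3$ and $\nu=\sqrt2\,a^{3/2}\eps^{-2}=\sqrt2+O(\ga^4)$. For a predictable function $k(r,y)$, let $\int k\dd M$ be the compensated sum of $-h\,\sigma(r-,y)\,k(r,y)$ over all flips $(r,y)$. We omit left limits in integrands from now on. By \eqref{eq:rate}, the predictable bracket of $\int k\dd M$ and $\int k'\dd M$ is
\begin{equation}\label{eq:bracket}
\int\la kk'(1-\sigma m)\ra\dd r ,
\end{equation}
and for deterministic $\varphi$
\begin{equation}\label{eq:spin}
\mathrm d\la\varphi\sigma\ra=\eps^{-2}\la\varphi(m-\sigma)\ra\dd t+\nu\eps\,\varphi\dd M .
\end{equation}

Let $P_t$ be the semigroup generated by $f\mapsto\eps^{-2}(K*f-f)$. It acts by convolution with a probability measure, and its multiplier is $e^{-t\lambda}$ with $\lambda=\eps^{-2}(1-\hat K)$. Put
\[
G_t=P_tK,\qquad\bar G_t=P_t\psi,\qquad g=\nu G,\qquad If(t)=\int_0^tG_{t-r}*f(r)\dd r .
\]
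Kernels vanish at negative times. Writing $z=(t,x)$ and $w$ for space-time points, we define
\[
Y_r(z)=\int_0^rg(z-w)\dd M(w),\qquad Y(z)=Y_t(z),\qquad\bar Y(z)=\nu\int_0^t\bar G(z-w)\dd M(w).
\]
Note that $Y_r(t)=P_{t-r}Y(r)$ for $r\le t$. Take $\varphi=K(x-\cdot)$ in \eqref{eq:spin} and apply \eqref{eq:smooth} to $\la\varphi m\ra$. This gives
\begin{equation}\label{eq:mild}
X=Y+u,\qquad u=u_0+IF,\qquad F=\eps^{-2}(\eps^{-1}m-X).
\end{equation}
Here $u_0(t)-P_tX(0)$ and its time derivative are $O(\eps^\infty)$ in every $C^n$.

\section{The $\Phi^4_3$ equation and a comparison estimate}\label{sec:phi4}

A tilde marks objects attached to the mollified equation. Thus $\tilde G$ is the heat kernel, $\tilde I$ is the corresponding integral operator, $\mathrm d\tilde M$ is the white noise $\xi$, and $\tilde Y$ is built from $\tilde g=\sqrt2\,\chi_\eps*\tilde G$. Let $\tilde S_t$ have mean zero and Fourier coefficients $\hat\chi(\eps\om)^2e^{-t\pi^2|\om|^2}/(\pi^2|\om|^2)$ for $\om\neq0$. The usual renormalisation constants are
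\begin{equation}\label{eq:gauss-constants}
\tilde\fc^{(2)}=\tilde S_0(0),\qquad\tilde\fc^{(1)}=-2\int_0^\infty\!\!\int_{\T^3}\tilde G_t\,\tilde S_t^2\dd x\dd t .
\end{equation}
Let $\tilde X$ be the classical solution of
\begin{equation}\label{eq:mollified}
(\partial_t-\Delta)\tilde X=-\tfrac13\tilde X^3+(\tilde\fc^{(2)}+\tilde\fc^{(1)}+A)\tilde X+\sqrt2\,\chi_\eps*\xi,\qquad\tilde X(0)=\chi_\eps*X^0 .
\end{equation}
The next statement combines the local theory of \cite{Hai,CC} with the a priori bound of \cite[Thm.~1.1]{MW3} or \cite[Thm.~2.1]{MoW}.

\begin{theorem}\label{thm:phi4}
Let $X^0\in\CC^{-4/7}$. As $\eps\to0$, the processes $\tilde X$ converge in probability in $C([0,T],H^{-3})$ for every $T$. For each $t_1\in(0,T]$, the remainder $\tilde u=\tilde X-\tilde Y$ is bounded in probability in $L^\infty([t_1,T]\times\T^3)$.
\end{theorem}

The limit $\Phi$ is the solution of \eqref{eq:phi4}. Other conventions for the finite part of the renormalisation, such as that of \cite{Hai}, shift $A$ by a fixed number. In Theorem~\ref{thm:main} this only changes $\fc^{(0)}$.

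\subsection{The remainder equation}

Both $u$ and $\tilde u$ will turn out to solve equations of the form
\begin{equation}\label{eq:u}
u=u_0-Z+I\bigl(-Wu-Yu^2-\tfrac13u^3+(\vartheta-c_2)(Y+u)+e\bigr),
\end{equation}
where $\vartheta$ and $c_2$ depend only on time. In this section all these functions are deterministic. They are bounded in time with values in every $C^n(\T^3)$, and $u,u_0,Z$ are Lipschitz in time with values in these spaces.

Fix $\delta=1/100$ and $q=1000$. For $s>0$ put
\[
|f|_{s,t}=\sup_{0<r'<r\le t}\Bigl(\|f(r)\|_{-2}+r^{\frac3{10}}\|f(r)\|_\infty+r^{\frac3{10}+\frac s2}\|f(r)\|_s+(r')^{\frac25}\frac{\|f(r)-f(r')\|_\infty}{(r-r')^{1/10}}\Bigr).
\]
The \emph{data} of \eqref{eq:u} are $\Xi=(u_0,Z,\vartheta,Y,W,\Psi_1,\Psi_2,\Psi_3)$, where
\[
\Psi_1=Z\circ Y,\qquad\Psi_2=(IW)\circ W-c_2,\qquad\Psi_3=Z\circ W-c_2Y .
\]
Their norm $\|\Xi\|$ is the sum of $|u_0|_{6/5,T}$, the norms of $Z$ in $L^\infty([0,T],\CC^{1/2-\delta})$ and $C^{1/10}([0,T],L^\infty)$, and the $L^{2q}(0,T)$ norm of
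\[
t^{1/2}|\vartheta|+\|Y\|_{-1/2-\delta}+\|W\|_{-1-\delta}+\|\Psi_1\|_{-\delta}+\|\Psi_2\|_{-\delta}+\|\Psi_3\|_{-3/5}.
\]

\begin{proposition}\label{prop:compare}
For each $L$ there is $t_1\in(0,T]$, and for each $L'$ there is then $C$, such that the following holds. Let $\tilde u$ solve \eqref{eq:u} on $[0,T]$, with $\tilde I$, data $\tilde\Xi$ and $\tilde e=0$. Let $u$ solve \eqref{eq:u} on $[0,\tau]\subset[0,T]$, with
\begin{equation}\label{eq:error}
t^{9/10}\|e(t)\|_{-3/5}\le\alpha(t)\,(1+|u|_{1/5,t})^2,\qquad t<\tau .
\end{equation}
Suppose that $\|\Xi\|,\|\tilde\Xi\|\le L$, that $|\tilde u|\le L'$ on $[t_1,T]\times\T^3$, and that
\[
d:=\|\Xi-\tilde\Xi\|+\|\alpha\|_{L^q}+\eps^\delta\le1/C .
\]
Then $|u|_{1/5,\tau}\le C$ and $|u-\tilde u|_{1/5,\tau}\le Cd$.
\end{proposition}

\begin{proof}
\emph{Step 1: Schauder estimates.} Let $s,s'\in(0,2)$ and $t'<t$. Summing the bounds of Lemma~\ref{lem:kernel} over $j$ gives
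\begin{equation}\label{eq:heat}
t^{\frac s2}\|G_t*f\|_\infty+t^{\frac{s+s'}2}\|G_t*f\|_{s'}+(t')^{\frac s2+\frac1{10}}\frac{\|(G_t-G_{t'})*f\|_\infty}{(t-t')^{1/10}}\lesssim\|f\|_{-s}.
\end{equation}
The same holds for $\tilde G$. For $G-\tilde G$ it holds with $\eps^\delta\|f\|_{\delta-s}$ on the right. By H\"older's inequality in time,
\begin{equation}\label{eq:schauder}
\begin{aligned}
|If|_{6/5,t}&\lesssim t^{1/20}\bigl\|r^{9/10}\|f(r)\|_{-3/5}\bigr\|_{L^q(0,t)},\\
|If|_{3/5,t}&\lesssim t^{1/20}\bigl\|r^{3/10}\|f(r)\|_{-11/10}\bigr\|_{L^q(0,t)} .
\end{aligned}
\end{equation}
These bounds also hold for $\tilde I$ and for $\eps^{-\delta}(I-\tilde I)$.

\emph{Step 2: decomposition.} Let $v=u+Z$ and $u^\sharp=v+I(u\prec W)$. Substituting $u=u^\sharp-Z-I(u\prec W)$ into $W\circ u$ turns \eqref{eq:u} into
\begin{equation}\label{eq:system}
v=u^\sharp-I(u\prec W),\qquad u^\sharp=u_0+I(R+e),
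\end{equation}
where
\begin{align*}
R&=\Psi_3+u\Psi_2+\Com-W\prec u-W\circ u^\sharp-Yu^2-\tfrac13u^3+\vartheta(Y+u),\\
\Com&=\sum_j\Delta_j^*W\,\bigl(\Delta_jI(u\prec W)-u\,\Delta_jIW\bigr).
\end{align*}
Put $\CN(t)=|v|_{3/5,t}+|u^\sharp|_{6/5,t}$, so that $|u|_{1/5,t}\lesssim\CN(t)+L$. We claim that
\begin{equation}\label{eq:tame}
t^{9/10}\|R(t)\|_{-3/5}+t^{3/10}\|(u\prec W)(t)\|_{-11/10}\le\phi(t)\bigl(1+t^{3/10}\|u(t)\|_\infty\bigr)^2\bigl(1+\CN(t)\bigr),
\end{equation}
with $\|\phi\|_{L^q}$ bounded in terms of $L$. Bony's estimates cover all terms except $\Com$ and $Yu^2$.

In the $j$-th bracket of $\Com$, only the blocks $\Delta_kW$ with $|k-j|\le4$ contribute. At $(t,x)$, this bracket is the sum over these $k$ of
\[
\int_0^t\!\!\int\Delta_jG_{t-r}(x-y)\Bigl(\sum_{i<k-1}\Delta_iu(r,y)-u(t,x)\Bigr)\Delta_kW(r,y)\dd y\dd r .
\]
The middle factor is $\lesssim r^{-2/5}(\ell+|x-y|+\sqrt{t-r})^{1/5}|u|_{1/5,t}$. By Lemma~\ref{lem:kernel}, the bracket is therefore at most a constant times
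\[
|u|_{1/5,t}\;\ell^{-\frac45-\delta}\int_0^t\Bigl(\frac{\ell^2}{t-r}\Bigr)^{1-\delta}r^{-\frac25}\|W(r)\|_{-1-\delta}\dd r\lesssim L\,|u|_{1/5,t}\;t^{-\frac25}\ell^{\frac65-3\delta}.
\]
Summing over $j$ gives $\|\Com(t)\|_\infty\lesssim L\,t^{-2/5}\|W(t)\|_{-1-\delta}|u|_{1/5,t}$.

Next, $Yu^2=Yv^2-2(YZ)v+YZ^2$. Here Bony's estimates apply to everything except $Y\circ Z=\Psi_1$ and
\[
Y\circ Z^2=2Z\Psi_1+\sum_j\Delta_j^*Y\,\bigl(\Delta_j(Z^2)-2Z\Delta_jZ\bigr).
\]
For $j\ge0$ the last bracket, evaluated at $x$, equals $\Delta_j[(Z-Z(x))^2](x)=O(\ell^{1-2\delta})$. So the sum converges uniformly, and \eqref{eq:tame} follows.

\emph{Step 3: Gronwall's lemma.} For $\tilde u$, the bounds \eqref{eq:schauder} and \eqref{eq:tame} give
\[
\tilde\CN(t)\le C_0+C_0t^{1/20}(1+\tilde\CN(t))^3,\qquad C_0=C_0(L).
\]
As $\tilde\CN$ is continuous, $\tilde\CN(t_1)\le C_0+1$ for some $t_1=t_1(L)$. With the hypothesis on $[t_1,T]$, this bounds $t^{3/10}\|\tilde u(t)\|_\infty$ on all of $[0,T]$. Then \eqref{eq:tame} is linear in $\tilde\CN$, so $\tilde\CN(t)^q\lesssim1+\int_0^t\phi^q\tilde\CN^q$. Hence $\tilde\CN(T)$ is bounded in terms of $L$ and $L'$.

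Now let $D(t)=|v-\tilde v|_{3/5,t}+|u^\sharp-\tilde u^\sharp|_{6/5,t}$. It is continuous, and $D(0+)\le2d$. Every estimate of Step~2 is multilinear in the unknowns and the data. The one for $\Com$ has enough room to replace $I$ by $\eps^{-\delta}(I-\tilde I)$. Subtracting the two versions of \eqref{eq:system}, we find that as long as $D\le1$,
\[
D(t)^q\lesssim d^q+\int_0^t\phi(r)^qD(r)^q\dd r .
\]
Hence $D\lesssim d$. If $d$ is small, this bound extends to $[0,\tau]$ by continuity.
\end{proof}

\section{The driving martingales}\label{sec:mart}

\subsection{Bounds on stochastic integrals}

The two lemmas of this subsection use only $|m|\le1$. Note that a bump $b$ of width $\ell\ge\eps$ satisfies $b\lesssim\ell^{-3}$ and $\la b\ra\lesssim1$.

\begin{lemma}\label{lem:bdg}
For predictable $k$,
\begin{equation}\label{eq:bdg}
\Bigl\|\int k\dd M\Bigr\|_{(p)}^2\lesssim\int\bigl\la\np k^2\bigr\ra\dd r+h^2\sup\np k^2 .
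\end{equation}
In particular, let $\ell\in[0,2]$, and let $\Theta(\rho)\lesssim\Theta(\rho')$ whenever $\rho\le\rho'\le2\rho$. Suppose that $\np{k(r',\cdot)}$ is at most $\Theta(\rho)$ times a bump of width $\rho+\ell$, where $\rho=\rho(t-r')$. Then for $r\le t$
\begin{equation}\label{eq:master}
\Bigl\|\int_0^rk\dd M\Bigr\|_{(p)}^2\lesssim\int_{\rho(t-r)}^\infty\frac{\Theta(\rho)^2\,\rho}{(\rho+\ell)^3}\dd\rho .
\end{equation}
\end{lemma}

\begin{proof}
The $p$-th moment of a martingale is bounded, up to a constant, by the $p/2$-th moment of its predictable bracket plus the expected sum of the $p$-th powers of its jumps \cite{LLP}. Apply Minkowski's inequality to \eqref{eq:bracket}. The jump term is $\lesssim h^{p-2}\int\la\np k^p\ra\dd r$, and Young's inequality gives \eqref{eq:bdg}. For \eqref{eq:master}, use $|\mathrm dr'|\le2\rho\dd\rho$ in the first term and $h^2(\rho+\ell)^{-3}\lesssim\rho^2$ in the second.
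\end{proof}

By Lemma~\ref{lem:kernel}, the choice $\Theta=1$ gives $\np{Y(z)}\lesssim\eps^{-1/2}$ and $\np{\Delta_jY(z)}\lesssim\ell^{-1/2}$. The same holds for $\bar Y$ with $\lap$. Also, with $M_t(\om)=\int_0^te^{-\pi i\om\cdot y}\dd M$, integration by parts and Doob's inequality give
\begin{equation}\label{eq:modes}
\hat Y(t,\om)=\nu\hat K(\om)\Bigl(M_t(\om)-\int_0^t\lambda e^{-(t-r)\lambda}M_r(\om)\dd r\Bigr),\qquad
\E\sup_{r\le t}|\hat Y(r,\om)|^2\lesssim t\,\hat K(\om)^2 .
\end{equation}

\begin{lemma}\label{lem:sup}
W.h.p., $|Y|\le\eps^{-1/2-\kappa/2}$ and $|\bar Y|\lap\eps^{-1/2}$ on $[0,T]\times\T^3$.
\end{lemma}

\begin{proof}
The total flip rate is $O(\eps^{-6})$. So w.h.p.\ there are at most $\eps^{-7}$ flips, and no two occur within time $\eps^{13}$. A flip moves the two fields by $O^*(1)$. Between flips, their first derivatives are bounded by a fixed power of $\eps^{-1}$. It is thus enough to control the fields on a grid with polynomially many points, where high moments and a union bound apply.
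\end{proof}

\subsection{A priori bounds and a stopping time}

The roughness of the initial state disappears after the short time $t_*=\eps^{26/15}$.

\begin{lemma}\label{lem:layer}
W.h.p., $\|X(t)\|_\infty\le\eps^{-1/2-\kappa}$ for $t_*\le t\le\eps^{3/2}$. Moreover, $\|X(2t_*)\|_{-4/7}$ is bounded in probability, and $\sup_{t\le2t_*}\|X(t)-X^0\|_{H^{-3}}\to0$ in probability.
\end{lemma}

\begin{proof}
Taking $\ell=a$ in \eqref{eq:initial} gives $|X(0)|\lesssim\eps^{-4/7}$ on $\Lambda$. The same then holds on $\T^3$, because multilinear interpolation has error $O(a^2\eps^{-3})=O(\eps^{-1/3})$. For $\ell\ge\eps$, \eqref{eq:smooth} writes $\Delta_jX(0,x)$ as a lattice sum against a Schwartz function at scale $\ell$. Cutting that function into compactly supported pieces and using \eqref{eq:initial}, we conclude that $\|X(0)\|_{-4/7}\lesssim1$. In particular $X^0\in\CC^{-4/7}$.

Since $\fc=O(\eps^{-1})$ by Lemma~\ref{lem:constants}, we have $|F|\lesssim\eps^{-1}|X|+|X|^3$. So, as long as $\|X\|_\infty\lesssim\eps^{-4/7}$, equation \eqref{eq:mild} gives
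\[
X(t)=P_tX(0)+Y(t)+O(t\eps^{-12/7})+O(\eps^\infty).
\]
By Lemma~\ref{lem:sup} and the continuity of $u$, this persists w.h.p.\ up to time $\eps^{3/2}$. The error is then $O(\eps^{-3/14})$, and it is $o(1)$ for $t\le2t_*$.

For $t\ge t_*$, \eqref{eq:smooth} and Lemma~\ref{lem:kernel} give $P_tX(0)=\bar G_t*X(0)+O(\eps^\infty)\lap t_*^{-2/7}=\eps^{-52/105}$. This proves the first claim. The functions $P_tX(0)$ are bounded in $\CC^{-4/7}$, and their Fourier modes converge to those of $X^0$ uniformly in $t\le2t_*$. The other two claims now follow from the bound on $\Delta_jY$ and \eqref{eq:modes}.
\end{proof}

\emph{From now on the origin of time is moved to $2t_*$.} The objects $Y,\bar Y,u,u_0,I$ refer to the new origin. Let
\[
\tau=\inf\{t\ge-t_*:\|X(t)\|_\infty>\eps^{-1/2-\kappa}\},
\]
and modify the dynamics by setting $m=0$ from time $\tau$ on. Then $|m|\lap\eps^{1/2}$ for all $t\ge-t_*$, and \eqref{eq:bracket}--\eqref{eq:mild} remain valid. By Lemma~\ref{lem:layer}, $\tau>\frac12\eps^{3/2}$ w.h.p. We show in Section~\ref{sec:proof} that in fact $\tau>T$ w.h.p.

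\subsection{Averages of the spins}

\begin{lemma}\label{lem:spins}
Let $\varphi$ be deterministic, with $|\varphi|\le b$ for a bump $b$ of width at least $\eps$. Then at every time $t\in[0,T]$,
\[
\np{\la\varphi\sigma\ra}\lap\eps^{1/2},\qquad\np{\la\varphi\sigma m\ra}\lap\eps .
\]
\end{lemma}

\begin{proof}
Solve \eqref{eq:spin} from time $-t_*$. Since $e^{-t_*/\eps^2}=O(\eps^\infty)$,
\[
\la\varphi\sigma(t)\ra=O(\eps^\infty)+\eps^{-2}\int_{-t_*}^te^{-(t-r)/\eps^2}\la\varphi m\ra\dd r+\nu\eps\int_{-t_*}^te^{-(t-r)/\eps^2}\varphi\dd M .
\]
The second term is $O^*(\eps^{1/2})$. By \eqref{eq:bdg}, the third has norm $\lesssim\eps(\eps^{-1/2}+1)$. This is the first bound.

As $m$ is smooth at scale $\eps$, \eqref{eq:smooth} gives
\[
\la\varphi\sigma m\ra=\int m(x)\,\la\psi(\cdot-x)\varphi\sigma\ra\dd x+O(\eps^\infty).
\]
Moreover $|\psi(y-x)\varphi(y)|\lap b(x)B_\eps(y-x)$, because $b(y)\lesssim b(x)(1+|x-y|/\eps)^5$. So the second bound follows from the first and $|m|\lap\eps^{1/2}$.
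\end{proof}

\section{Moment bounds for the renormalised products}\label{sec:moments}

The estimates of this section also hold for the mollified equation. The proofs are the same, with $h=m=0$, with $\la\cdot\ra$ replaced by the integral, and with $\tilde g,\tilde G$ in place of $g,G$. All drift terms then vanish.

\subsection{Wick powers}

Fix $t\le T$. A \emph{linear field} is a martingale
\[
\zeta_r(x)=\int_0^rf_{t-r'}(x-y)\dd M(r',y),\qquad r\le t,
\]
where $f_s$ is deterministic, smooth at scale $\eps^{1+\kappa}$, and bounded by a constant times a bump of width $\rho(s)$. An example is $Y_r(t,x)$. Linear fields are stable under sums and spatial translations.

Let $H_n(x,c)$ be the Hermite polynomials, so that $H_2=x^2-c$ and $H_3=x^3-3cx$. Put
\[
H^n_r=H_n\Bigl(\zeta_r,\int_0^r\!\!\int f_{t-r'}^2\dd y\dd r'\Bigr).
\]
At a flip, $\zeta$ jumps by $-h\sigma f$. Since $H_n(x+y,c)=\sum_i\binom niy^iH_{n-i}(x,c)$ and $\partial_cH_n=-\binom n2H_{n-2}$, It\^o's formula gives $H^n=W^n+D^n$ for $n\ge1$, where
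\begin{align}
W^n_r&=\int_0^rk^n\dd M,\qquad k^n=\sum_{i=1}^n\binom ni(-h\sigma)^{i-1}f^iH^{n-i},\label{eq:k}\\
\partial_rD^n&=-\binom n2H^{n-2}\bigl(\la f^2\sigma m\ra+O(\eps^\infty)\bigr)+\sum_{i=3}^n\binom niH^{n-i}\bigl\la(-h\sigma)^{i-2}f^i(1-\sigma m)\bigr\ra .\label{eq:D}
\end{align}
The $O(\eps^\infty)$ comes from \eqref{eq:smooth}. Superscripts on $H,W,D,k$ are indices, and we set $W^0=1$, $k^0=0$.

\begin{lemma}\label{lem:wick}
For $1\le n\le5$ and $\rho=\rho(t-r)$,
\begin{equation}\label{eq:wick}
\np{H^n_r}+\np{W^n_r}\lesssim\rho^{-n/2},\qquad\np{k^n}\lesssim\rho^{-(n-1)/2}|f|,\qquad\np{D^n_r}\lap\eps\rho^{-n/2}.
\end{equation}
For $2\le n\le5$,
\begin{equation}\label{eq:wick-small}
\np{\Delta_jH^n_t}\lap\eps^{-n/2}(1\wedge\eps/\ell).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. Raising $i$ by one in \eqref{eq:k} or \eqref{eq:D} multiplies the bound on that term by
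\begin{equation}\label{eq:gain}
h\|f\|_\infty\,\rho^{1/2}\lesssim\eps^3\rho^{-5/2}\le\eps^{1/2}.
\end{equation}
This gives the bound on $k^n$, and \eqref{eq:master} gives the one on $W^n$.

Without any cancellation, the term of index $i\ge2$ in \eqref{eq:D} has size $\eps^{(i-2)/2}\rho^{-2-n/2}$. Lemma~\ref{lem:spins} gains a factor $O^*(\eps)$ for $i=2$. For $i=3$ it gains $O^*(\eps^{1/2})$, because $\sigma(1-\sigma m)=\sigma-m$. Thus $\np{\partial_rD^n}\lap\eps\rho^{-2-n/2}$, and integration in $r$ completes the induction.

For \eqref{eq:wick-small}, apply \eqref{eq:master} to $\Delta_jW^n$ with $\Theta=\eps^{-(n-2)/2}\rho^{-1/2}$, and add the bound on $D^n$.
\end{proof}

Unless stated otherwise, we now take $\zeta_r=Y_r(z)$. We write $W^n_r(z)$ for the resulting martingale, which is constant for $r\ge t$, and drop the index $r$ when $r=t$. The same conventions apply to $H^n$ and $D^n$. The data in \eqref{eq:u} will be built from
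\[
W=W^2,\qquad Z=\tfrac13IW^3,\qquad c_1(t)=\int_0^t\!\!\int g_s^2\dd y\dd s .
\]

\begin{lemma}\label{lem:first}
Uniformly in space and time,
\begin{gather}
\np{\Delta_jW^n}\lesssim\ell^{-n/2}\quad(n=1,2),\qquad\np{\Delta_jIW^n}\lesssim\ell^{2-n/2}\quad(n=2,3),\label{eq:first}\\
\np{\Delta_j(Z(t)-Z(t'))}\lesssim\ell^{1/2}\bigl(1\wedge|t-t'|^{1/2}/\ell\bigr).\label{eq:Z}
\end{gather}
Next let $z=(t,x)$, $w=(r,y)$, $r\le t$ and $d=\rho(t-r)+|x-y|$. Let $\Delta_j$ act on $x$, with $x-y$ held fixed. Then
\begin{equation}\label{eq:holder}
\np{\Delta_j(\zeta-Y(z))}\lesssim\ell^{-1/2}(1\wedge d/\ell)\qquad\text{for }\zeta=Y(w)\text{ and }\zeta=Y_r(z).
\end{equation}
The same holds with $\lap$ for $\zeta=\bar Y(w)$.
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:master} with $\Theta=\rho^{-(n-1)/2}$. For the second, exchange the order of integration. By Lemmas~\ref{lem:kernel} and~\ref{lem:conv}, the integrand of $\Delta_jIW^n$ has norm $\lesssim\ell^{(5-n)/2}B_{\ell+\rho}$, and \eqref{eq:master} applies.

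In \eqref{eq:Z} we may assume that $t'<t$ and $d'=\sqrt{t-t'}\le\ell$. Split the time integral in $I$ at $t'$. On $[0,t']$, the difference of the two kernels gains a factor $(d'/\ell)^2$. On $[t',t]$, Lemma~\ref{lem:conv} bounds the integrand by $d'B_{\ell+\rho}$, and \eqref{eq:master} gives $d'\ell^{-1/2}$.

In \eqref{eq:holder} we may likewise assume $d\le\ell$. By Lemma~\ref{lem:kernel}, the integrand at a time $r'<r$ is $\lesssim(d/\ell)(1+\sqrt{r-r'}/\ell)^{-20}B_\ell$. For $r<r'<t$ it is $\lesssim B_\ell$. So the right-hand side of \eqref{eq:bdg} is $\lesssim d^2\ell^{-3}+h^2\ell^{-6}\lesssim d^2\ell^{-3}$.
\end{proof}

\subsection{Resonant products}

Let $z=(t,x)$, $z_1=(t_1,x_1)$ and $z_2=(t,x_2)$, with $t_1\le t$. For a function $f(z_1,z_2)$ put
\[
[f]_j(z)=\int_0^t\!\!\iint\Delta_jG(z-z_1)\,\varphi_j(x-x_2)\,f(z_1,z_2)\dd x_2\dd x_1\dd t_1,
\]
where $\varphi_j$ is the kernel of $\Delta_j^*$. Define the covariance still to be created after time $r$ by
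\[
\Gamma_r(z_1,z_2)=\int_{(r,\infty)\times\T^3}g(z_1-w)\,g(z_2-w)\dd w .
\]
Integrating $|g_{t_1-r}|*|g_{t-r}|\lesssim B_{\rho(t-r)}$ in time gives, for $r\le t_1$,
\begin{equation}\label{eq:Gamma}
|\Gamma_r|\lesssim\bigl(|x_1-x_2|+\rho(t-t_1)\bigr)^{-1},\qquad|\Gamma_0-\Gamma_r|\lesssim\rho(t-r)^{-1}.
\end{equation}
As $|x|^{-2}$ is locally integrable, it follows that
\begin{equation}\label{eq:Gamma-av}
\int B_\ell(x-x_i)\,|\Gamma_r|^l\dd x_i\lesssim(\ell+\eps)^{-l}\qquad(i=1,2,\ \ 0\le l\le2).
\end{equation}
Put $c_{2,j}(t)=2[\Gamma_0^2]_j$, which is $O(1)$ and does not depend on $x$. Since $\sum_j\Delta_j\Delta_j^*$ is the identity,
\begin{equation}\label{eq:c2}
c_2(t):=\sum_jc_{2,j}(t)=2\int_{[0,t]\times\T^3}G(z-z_1)\,\Gamma_0(z_1,z)^2\dd z_1 .
\end{equation}
For $(n_1,n_2)=(3,1),(2,2),(3,2)$, let $Q_j$ be $\Delta_jIW^{n_1}\,\Delta_j^*W^{n_2}$ minus $0$, $c_{2,j}$, $3c_{2,j}Y$ respectively. Then $\sum_jQ_j$ equals $3\Psi_1$, $\Psi_2$, $3\Psi_3$ respectively.

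\begin{proposition}\label{prop:resonant}
Let $n=n_1+n_2$. There are numbers $\eta_j\ge0$ with $\sum_j\eta_j\lap\eps^{1/2}$ such that
\[
\np{\Delta_iQ_j(z)}\lesssim2^{i(n-4)/2}\,2^{(i-j)/2}+\eta_j\qquad\text{for }j\ge i-3 .
\]
In the case $(2,2)$ we also have $|\E Q_j(z)|\le\eta_j$.
\end{proposition}

\begin{proof}
Write $\rho=\rho(t-r)$ and $\rho_1=\rho(t_1-r)$. We apply It\^o's formula to
\[
\Pi_r=\sum_{l=0}^{n_2}C_l\,\Gamma_r^l\,W_r^{n_1-l}(z_1)\,W_r^{n_2-l}(z_2),\qquad C_l=l!\binom{n_1}l\binom{n_2}l .
\]
For Gaussian noise this process is a martingale. Its end points satisfy $[\Pi_t]_j=\Delta_jIW^{n_1}\Delta_j^*W^{n_2}$ and $[\Pi_0]_j=c_{2,j}\mathbf 1_{n_1=n_2}$. Denote the two martingales in the $l$-th term by $U_1,U_2$, and their integrands by $k_1,k_2$. Then
\begin{equation}\label{eq:ito}
\mathrm d(U_1U_2)=\bigl(k_1(U_2-h\sigma k_2)+U_1k_2\bigr)\dd M+\la k_1k_2(1-\sigma m)\ra\dd r .
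\end{equation}

\emph{Step 1: the drift.} It vanishes for $r>t_1$. For $r<t_1$ and $l<n_2$ we claim that
\begin{equation}\label{eq:contraction}
\la k_1k_2(1-\sigma m)\ra=-(n_1-l)(n_2-l)\,\partial_r\Gamma_r\;W_r^{n_1-l-1}(z_1)\,W_r^{n_2-l-1}(z_2),
\end{equation}
up to an error whose norm is $O^*(\eps)$ times the natural size $\rho^{-3}\rho_1^{-(n_1-l-1)/2}\rho^{-(n_2-l-1)/2}$.

To see this, expand $k_1k_2$ by \eqref{eq:k}, with indices $i_1,i_2$. By \eqref{eq:gain}, each term has relative size $\eps^{(i_1+i_2-2)/2}$. This suffices if $i_1+i_2\ge4$. If $i_1+i_2=3$, the lattice sum contains the factor $\sigma-m$, and Lemma~\ref{lem:spins} gains $O^*(\eps^{1/2})$. If $i_1=i_2=1$, the same lemma removes $\sigma m$. We then replace the lattice sum by an integral using \eqref{eq:smooth}, and $H$ by $W$ using \eqref{eq:wick}. This proves the claim.

Since $(l+1)C_{l+1}=(n_1-l)(n_2-l)C_l$, the main terms \eqref{eq:contraction} cancel the derivatives of the powers of $\Gamma_r$. Multiply the errors by $|\Gamma_r|^l\lesssim\rho(t-t_1)^{-l}$, and integrate in $r$ using $\rho\approx\rho_1+\rho(t-t_1)$. The total drift of $\Pi$ then has norm $\lap\eps\rho(t-t_1)^{-n/2}$. By Lemma~\ref{lem:kernel}, its contribution to $[\Pi_t]_j$ has norm at most
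\[
\eta_j\lap\eps\int_0^T(1+\rho(s)/\ell)^{-1}\rho(s)^{-5/2}\dd s .
\]
The sum over $j$ costs a logarithm, so $\sum_j\eta_j\lap\eps^{1/2}$. This also proves the last assertion of the proposition.

\emph{Step 2: the martingale terms with $l\le1$.} We show that, after $[\,\cdot\,]_j$ is applied, their integrands at $(r,y)$ have norm $\lesssim\Theta(\rho)B_{\ell+\rho}(x-y)$, where
\[
\Theta=\ell^{1/2}+\ell\rho^{-1/2}\quad(n=4),\qquad\Theta=(\ell/\rho)^{1/2}\quad(n=5).
\]
Then \eqref{eq:master}, used at scale $2^{-i}$, gives the stated bound.

Consider $\Gamma_r^lk_1(U_2-h\sigma k_2)$. By \eqref{eq:wick} and \eqref{eq:gain}, the last factor has norm $\lesssim\rho^{-(n_2-l)/2}$. Integrate over $x_2$ by \eqref{eq:Gamma-av}, and then over $z_1$ by Lemma~\ref{lem:conv}. The result is $B_{\ell+\rho}$ times
\begin{equation}\label{eq:envelope}
\ell^{-l}(\ell\wedge\rho)^2\rho^{\,l-(n-1)/2}\le(\ell\wedge\rho)\,\rho^{(3-n)/2}\le\Theta .
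\end{equation}
For $\Gamma_r^lU_1k_2$ with $l=1$, integrate over $x_1$ by \eqref{eq:Gamma-av}, then over $t_1$ by Lemma~\ref{lem:conv}, and finally over $x_2$. This gives \eqref{eq:envelope} again.

For $l=0$ we have $[U_1k_2]_j=\E(\Delta_jIW^{n_1}(z)\mid\mathcal F_{r-})\,\Delta_j^*k_2$, where $\mathcal F$ is the filtration of the spins. By \eqref{eq:first}, its norm is $\lesssim\ell^{2-n_1/2}\rho^{-(n_2-1)/2}B_{\ell+\rho}\le\Theta B_{\ell+\rho}$.

\emph{Step 3: the martingale term with $l=2$.} It occurs only for $(3,2)$. Together with the counterterm $-3c_{2,j}Y$ it equals
\[
6\int\bigl[(\Gamma_r^2-\Gamma_0^2)\,g(z_1-w)\bigr]_j\dd M(w)+6\bigl[\Gamma_0^2\,(Y(z_1)-Y(z))\bigr]_j,\qquad w=(r,y).
\]
By \eqref{eq:Gamma}, $|\Gamma_r^2-\Gamma_0^2|\lesssim\rho^{-1}(|\Gamma_r|+|\Gamma_0|)$. So the first integrand obeys \eqref{eq:envelope} with $l=1$. In the second term the weight is translation invariant, so $\Delta_i$ falls on $Y(z_1)-Y(z)$. By \eqref{eq:Gamma-av} and \eqref{eq:holder}, the norm is then $\lesssim\ell^2(\ell+\eps)^{-1}2^{3i/2}\le2^{i/2}2^{i-j}$.
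\end{proof}

For $j<i-3$, the operator $\Delta_i$ annihilates both $\Delta_jIW^{n_1}\Delta_j^*W^{n_2}$ and the constants. Only the counterterm $3c_{2,j}\Delta_iY$ is left. Hence
\begin{equation}\label{eq:Psi}
\np{\Delta_i\Psi_1}+\np{\Delta_i\Psi_2}\lesssim1,\qquad\np{\Delta_i\Psi_3}\lesssim(i+2)\,2^{i/2}.
\end{equation}

\subsection{Comparison with the Gaussian products}

The martingales $M_t(\om)$ have jumps of size $h\to0$. Since $m\to0$ uniformly, their brackets \eqref{eq:bracket} converge to those of the white noise modes $\tilde M_t(\om)$. By the martingale central limit theorem \cite[Thm.~7.1.4]{EK}, they converge jointly in law to these modes.

Fix a sequence $\ga\to0$. By Skorokhod's theorem we may realise the modes on one probability space so that each converges almost surely, uniformly on $[0,T]$. We add the spin systems to this space by sampling them conditionally on their modes. The preceding moment bounds concern one system at a time, and are unaffected.

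\begin{proposition}\label{prop:converge}
In the norms of Section~\ref{sec:phi4}, the components $Z,Y,W,\Psi_1,\Psi_2,\Psi_3$ of $\Xi$ and $\tilde\Xi$ are bounded in probability, and their differences tend to zero in probability. Moreover, $\sup_{t\le T}\|Y(t)-\tilde Y(t)\|_{H^{-3}}\to0$ in probability.
\end{proposition}

\begin{proof}
The last claim follows from \eqref{eq:modes}. Boundedness follows from \eqref{eq:first}, \eqref{eq:Z} and \eqref{eq:Psi}, by Besov embedding in space and, for $Z$, fractional Sobolev embedding in time. These bounds leave room in every exponent. By dominated convergence, it therefore suffices to show that each block of each difference tends to zero in $L^p(\Omega)$ at every fixed point $z$.

Fix $s>0$. By \eqref{eq:modes} and the decay of $\hat G_s$, we have $Y_{t-s}(z)-\tilde Y_{t-s}(z)\to0$ in probability. The two variances used in the Hermite polynomials at time $t-s$ have the same limit, and $D^n_{t-s}(z)\to0$ by \eqref{eq:wick}. Hence
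\[
W^n_{t-s}(z)-\tilde W^n_{t-s}(z)\to0\quad\text{in every }L^p(\Omega),
\]
where both terms are zero if $t\le s$. The integrand of $W^n(z)-W^n_{t-s}(z)$ vanishes for $\rho>\rho(s)$, so it obeys the bound on $k^n$ with an extra factor $(\rho(s)/\rho)^{1/4}$. The proof of \eqref{eq:first} shows that this part contributes at most $C_j\rho(s)^{1/4}$ to the blocks appearing there, with $C_j$ independent of $\ga$ and $s$. Letting $\ga\to0$ and then $s\to0$ settles these blocks.

It follows that, for each $j$, the two versions of $\Delta_jIW^{n_1}\Delta_j^*W^{n_2}$ have a vanishing difference. Taking expectations in the case $(2,2)$ gives $c_{2,j}-\tilde c_{2,j}\to0$. So $Q_j-\tilde Q_j\to0$, and Proposition~\ref{prop:resonant} controls the tail of the sum over $j$.
\end{proof}

\section{Identification of the non-linearity}\label{sec:nonlin}

In this section $t<\tau\wedge T$, and $\fc^{(0)}$ is any fixed number. Call a random function $e$ \emph{negligible} if w.h.p.\ it satisfies \eqref{eq:error}, with $\|\alpha\|_{L^q}\to0$ in probability. We write $\equiv$ for equality up to a negligible function. By Besov embedding and Bony's estimates, either of the following conditions is sufficient:
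\begin{itemize}
\item[(N1)] w.h.p., $\|e(t)\|_\infty\lap\eps^{1/5}t^{-9/10}(1+|u|_{1/5,t})^2$ for all $t$;
\item[(N2)] $e=f_0+f_1u$, where $\np{\Delta_jf_0}\lap\ell^{-1/2}(\eps/\ell)^{1/20}$ and $\np{\Delta_jf_1}\lap(\eps/\ell)^{1/20}$ on $[0,T]\times\T^3$.
\end{itemize}

\begin{proposition}\label{prop:nonlin}
There are uniformly bounded deterministic functions $c_3(t)$ such that
\[
F\equiv-\tfrac13W^3-Wu-Yu^2-\tfrac13u^3+(\fc+A-c_1+c_3)X .
\]
For every $t>0$, $c_3(t)$ converges to a number $c_3^*$ which depends only on $\fK$.
\end{proposition}

\begin{proof}
Let $\bar X(t,x)=\eps^{-1}\la\psi(x-\cdot)\sigma(t)\ra$ and $\bar u=\bar X-\bar Y$. By Lemma~\ref{lem:spins} and a union bound over a fine grid, $\|\bar X(0)\|_\infty\lap\eps^{-1/2}$ w.h.p. We work on this event and that of Lemma~\ref{lem:sup}. Then $X$, $Y$, $Y_r$, $\bar Y$ and $u$ are all $O^*(\eps^{-1/2})$, and $m=\eps X+O^*(\eps^{3/2})$.

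\emph{Step 1: expansion of $\tanh$.} We have
\[
F=(\fc+A)X-\tfrac13\beta^3X^3+\tfrac2{15}\beta^5\eps^2X^5+O^*(\eps^{1/2}).
\]
Write $H_n(X)$ for $H_n(X,c_1)$. Then $X^3=H_3(X)+3c_1X$ and $X^5=H_5(X)+10c_1H_3(X)+15c_1^2X$. Since $c_1=O(\eps^{-1})$ and $\beta=1+O(\eps)$,
\[
F\equiv-\tfrac13H_3(X)+(\fc+A-c_1+c_3')X+O(\eps)H_3(X)+O(\eps^2)H_5(X).
\]
All coefficients here are deterministic functions of time, and $c_3'=(1-\beta^3)c_1+2\beta^5\eps^2c_1^2$. By Lemma~\ref{lem:constants}, $c_3'$ is bounded and tends to $-(\lim\eps\fc^{(2)})^2$ for $t>0$.

The last two terms are negligible. Indeed, expand $H_n(X)=\sum_i\binom niu^iH^{n-i}$. The terms with $i\ge2$ contribute $O^*(\eps^{1/2}u^2)$, so (N1) applies. Those with $i\le1$ satisfy (N2) by \eqref{eq:wick-small}. The main term is
\[
-\tfrac13H_3(X)=-\tfrac13W^3-Wu-Yu^2-\tfrac13u^3+E,\qquad E=-\tfrac13D^3-D^2u .
\]
It remains to show that $E$ is a multiple of $X$, up to a negligible function.

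\emph{Step 2: freezing the remainder.} Subtract the equation for $\bar Y$ from \eqref{eq:spin} with $\varphi=\eps^{-1}\psi(x-\cdot)$. Since $K*\bar Y=\psi*Y$, this gives $\eps^2\partial_t\bar u=\psi*u-\bar u+O^*(\eps^{1/2})$. That is,
\[
\bar u(r)=e^{-r/\eps^2}\bar X(0)+\eps^{-2}\int_0^re^{-(r-s)/\eps^2}\psi*u(s)\dd s+O^*(\eps^{1/2}).
\]
In particular $\bar u$ and $\bar X$ are $O^*(\eps^{-1/2})$. Let $w=(r,y)$, with $r\le t$, and $d=\rho(t-r)+|x-y|$. Using $e^{-r/\eps^2}\le(\eps^2/r)^{2/5}$ we also get
\begin{equation}\label{eq:freeze}
|u(w)-u(z)|+|\bar u(w)-u(z)|\lap d^{1/5}r^{-2/5}(1+|u|_{1/5,t}).
\end{equation}

By \eqref{eq:D}, with $g$ standing for $g(z-w)$,
\[
E(z)=\int_0^t\Bigl(\bigl(Y_r(z)+u(z)\bigr)\la g^2\sigma m\ra+\tfrac h3\la g^3(\sigma-m)\ra\Bigr)\dd r+O(\eps^\infty).
\]
By \eqref{eq:smooth}, $\la\varphi\sigma\ra=\eps\int\varphi\bar X+O(\eps^\infty)$ whenever $\varphi$ is smooth at scale $\eps$. Put $\mu=\eps g^2$ and $\mu'=\frac13h\eps g^3$. With integrals over $[0,t]\times\T^3$, we obtain
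\[
E(z)=\eps\int\mu\,\bigl(Y_r(z)+u(z)\bigr)\bar X(w)X(w)\dd w+\int\mu'\,\bigl(\bar X(w)-X(w)\bigr)\dd w+O^*(\eps^{1/2}).
\]
Both weights are $\lesssim\eps\rho^{-3}B_\rho(x-y)$ with $\rho=\rho(t-r)$. Hence
\begin{equation}\label{eq:mu}
\int(\mu+\mu')\,d^\theta r^{-\theta'}\dd w\lesssim\eps^\theta t^{-\theta'}\qquad\text{for }\theta,\theta'\in[0,1).
\end{equation}
By \eqref{eq:freeze}, \eqref{eq:mu} and (N1), we may replace $u(w)$ and $\bar u(w)$ by $u=u(z)$. With $\zeta_1=Y_r(z)$, $\zeta_2=\bar Y(w)$ and $\zeta_3=Y(w)$, this gives
\begin{equation}\label{eq:E}
E\equiv\eps\int\mu\,(\zeta_1+u)(\zeta_2+u)(\zeta_3+u)\dd w+\int\mu'\,(\zeta_2-\zeta_3)\dd w .
\end{equation}

\emph{Step 3: Wick ordering.} Fix $t$, $r$ and $x-y$. Up to a factor $O^*(1)$, the $\zeta_i$ are terminal values of linear fields with terminal time $r$. For $\zeta_1$ this uses that $P_{t-r}$ is convolution with a probability measure. Let $V_i$ be the $L^2$ inner product of the kernels of the two fields other than $\zeta_i$. Then
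\begin{align*}
\prod_i(\zeta_i+u)&=\Bigl(\zeta_1\zeta_2\zeta_3-\sum_iV_i\zeta_i\Bigr)+u\Bigl(\sum_{i<i'}\zeta_i\zeta_{i'}-\sum_iV_i\Bigr)\\
&\quad+u^2\Bigl(u+\sum_i\zeta_i\Bigr)+\sum_iV_i(\zeta_i+u).
\end{align*}
By polarisation, the first two brackets are linear combinations of $H^3$ and $H^2$, respectively, for signed sums of the $\zeta_i$. By \eqref{eq:wick-small} and \eqref{eq:mu}, their contributions to \eqref{eq:E} satisfy (N2). The third term contributes $O^*(\eps^{1/2}u^2)$, which satisfies (N1).

Since $\psi*K=K+O(\eps^\infty)$, the numbers $V_1,V_2,V_3$ are, up to $O(\eps^\infty)$, the integrals over $0\le s\le r$ of
\[
\nu^2G_{2s}(0),\qquad\nu^2(K*G_{t-r+2s})(x-y),\qquad\nu^2G_{t-r+2s}(x-y).
\]
So $\eps|V_i|\lesssim1$. By \eqref{eq:holder}, \eqref{eq:mu} and (N2), every remaining $\zeta_i$ may be replaced by $Y(z)$. The second integral in \eqref{eq:E} then vanishes, and
\[
E\equiv c_3''X,\qquad c_3''(t)=\eps\int\mu\,(V_1+V_2+V_3)\dd w=O(1).
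\]

Finally, rescale $t-r$ and $s$ by $\eps^2$, and $x-y$ by $\eps$. All powers of $\eps$ cancel. By Lemma~\ref{lem:kernel} and dominated convergence, $c_3''(t)$ tends for every $t>0$ to a number depending only on $\fK$. We take $c_3=c_3'+c_3''$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The claims about $\fc^{(2)}$ and $\fc^{(1)}$ are part of Lemma~\ref{lem:constants}. Choose $\fc^{(0)}=-c_3^*$, and use the coupling of Section~\ref{sec:moments}.

By \eqref{eq:mild} and Proposition~\ref{prop:nonlin}, $u$ solves \eqref{eq:u} on $[0,\tau\wedge T]$ with a negligible $e$. By \eqref{eq:mollified}, $\tilde u$ solves it on $[0,T]$ with $\tilde e=0$. The linear coefficients are
\[
\vartheta=\fc+A-c_1+c_2+c_3,\qquad\tilde\vartheta=\tilde\fc^{(2)}+\tilde\fc^{(1)}+A-\tilde c_1+\tilde c_2 .
\]
By Lemma~\ref{lem:constants} and the choice of $\fc^{(0)}$, both are $O(t^{-1/2})$, and $\vartheta-\tilde\vartheta\to0$ pointwise.

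By \eqref{eq:smooth}, the free terms are $u_0(t)=\bar G_t*X(0)+O(\eps^\infty)$ and $\tilde u_0(t)=\tilde G_t*\chi_\eps*X^0$. As in \eqref{eq:heat}, we have $|\tilde u_0|_{6/5,T}\lesssim1$ and
\[
|u_0-\tilde u_0|_{6/5,T}\lesssim O^*(\eps^\delta)\,\|X(0)\|_{-4/7}+\|X(0)-\chi_\eps*X^0\|_{-3/5}+O(\eps^\infty).
\]
This tends to zero in probability by Lemma~\ref{lem:layer} and interpolation.

Together with Proposition~\ref{prop:converge}, these facts show that $\|\Xi\|$ and $\|\tilde\Xi\|$ are bounded in probability and that $\|\Xi-\tilde\Xi\|\to0$ in probability. Apply Proposition~\ref{prop:compare}, choosing first $L$, and then $L'$ by Theorem~\ref{thm:phi4}. We find that $|u|_{1/5,\tau\wedge T}$ is bounded in probability, and
\begin{equation}\label{eq:close}
|u-\tilde u|_{1/5,\tau\wedge T}\to0\quad\text{in probability}.
\end{equation}

We can now remove the stopping time. W.h.p., if $\frac12\eps^{3/2}<\tau\le T$, then
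\[
\|X(\tau)\|_\infty\le\eps^{-1/2-\kappa/2}+\tau^{-3/10}|u|_{1/5,\tau}<\eps^{-1/2-\kappa},
\]
because $\tau^{-3/10}\lesssim\eps^{-9/20}$. This contradicts the definition of $\tau$. Hence w.h.p.\ $\tau>T$, and the modified dynamics agrees with the original one up to time $T$.

By \eqref{eq:close}, Proposition~\ref{prop:converge} and Theorem~\ref{thm:phi4}, $X\to\Phi$ in probability in $H^{-3}$, uniformly on $[0,T]$. Lemma~\ref{lem:layer} and the continuity of $\Phi$ let us undo the shift of time by $2t_*$.

Finally, by Poisson summation, the Fourier coefficients of $\iota X_\ga-X$ are $O(\eps^\infty)$ for $|\om|_\infty\le N$ and $O(\eps^{-1})$ otherwise. So $\|\iota X_\ga-X\|_{H^{-3}}\lesssim\eps^{-1}N^{-3/2}\to0$, uniformly in time. As $T$ and the sequence $\ga\to0$ were arbitrary, the theorem follows. \qed

\appendix

\section{Properties of the kernels and constants}\label{sec:kernels}

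\subsection{Kernel estimates}

\begin{lemma}\label{lem:kernel}
For all $t\ge0$ we have $|\hat G_t(\om)|\lesssim(1+\rho(t)|\om|)^{-20}$. For $t\le2T$ and $\partial\in\{1,\ell\nabla,\ell^2\partial_t\}$,
\begin{gather*}
|G_t|\lesssim B_{\rho(t)},\qquad|\partial\Delta_jG_t|\lesssim(1+\rho(t)/\ell)^{-20}B_\ell,\\
|\partial\Delta_j(G_t-\tilde G_t)|\lesssim(1\wedge\eps/\ell)(1+\sqrt t/\ell)^{-20}B_\ell .
\end{gather*}
These bounds also hold for $\chi_\eps*\tilde G$ in place of $G$, and with $\lap$ for $\bar G$. The heat kernel satisfies $|\partial\Delta_j\tilde G_t|\lesssim(1+\sqrt t/\ell)^{-20}B_\ell$. Finally, $\eps^3G_{\eps^2s}(\eps x)$ converges for every $s\ge0$ and $x\in\R^3$.
\end{lemma}

\begin{proof}
We work on $\R^3$ and periodise at the end. The functions $k(\om)=\hat K(\om/\eps)=\hat\fK(a\ga^{-4}\om)$ converge to $\hat\fK$ in Schwartz space. Since $\fK$ is a rotation invariant probability density with second moment $6$,
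\[
1-k(\om)\gtrsim|\om|^2\wedge1,\qquad1-k(\om)=\pi^2|\om|^2(1+O(\ga^4))+O(|\om|^4).
\]
Put $s=t/\eps^2$ and $R=1+\sqrt s$. The Fourier transform of $\rho(t)^3G_t(\rho(t)\,\cdot)$ is
\[
k(\om/R)\exp\bigl(-s(1-k(\om/R))\bigr).
\]
All derivatives of the exponent of positive order are $O(1+|\om|)$. So each derivative of the product is bounded by a polynomial in $|\om|$ times $(1+|\om|/R)^{-n}\exp(-cs(1\wedge|\om|^2/R^2))$, for any $n$. This decays faster than any power of $|\om|$, uniformly in $s$. For $s\le1$ use the first factor. For $s\ge1$ use the second if $|\om|\le R$, and both if $|\om|\ge R$.

Thus the rescaled kernels form a bounded subset of Schwartz space. This gives the bounds on $\hat G_t$ and $G_t$, and the final assertion.

Now rescale frequencies by $\ell$. The multiplier of $\Delta_jG_t$ is supported in a fixed annulus, or in a ball if $j=-1$. All its derivatives are $O((1+\rho(t)/\ell)^{-20})$. The operators $\partial$ multiply it by $1$, $\pi i\om$ or $-\ell^2\lambda(\om/\ell)$, whose derivatives are bounded on that support. This gives the bound on $\partial\Delta_jG_t$, and the heat kernel is treated in the same way.

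For the difference we may assume $\ell\ge\eps$. On the same support, $\hat K(\om/\ell)-1$ and $\ell^2\lambda(\om/\ell)-\pi^2|\om|^2$ are then $O(\eps/\ell)$ with all their derivatives. Both symbols are bounded below if $j\ge0$. The bound follows by interpolating linearly between the two exponents.

The argument for $\chi_\eps*\tilde G$ is the same. For $\bar G$, the prefactor $k$ becomes $\hat\chi(\eps^\kappa\cdot)$. The finitely many Schwartz seminorms of it that we use are $O^*(1)$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $0<d\le\ell\le2$ and $0\le\theta\le\frac32$. With $\rho=\rho(t-r)$ and $\rho_1=\rho(t_1-r)$,
\[
\int_r^t\bigl(1+\sqrt{t-t_1}/d\bigr)^{-20}\rho_1^{-\theta}\,B_\ell*B_{\rho_1}\dd t_1\lesssim(d\wedge\rho)^2\rho^{-\theta}B_{\ell+\rho}.
\]
The same holds with the bumps omitted on both sides.
\end{lemma}

\begin{proof}
We have $B_\ell*B_{\rho_1}\lesssim B_{\ell+\rho_1}\lesssim(1+\sqrt{t-t_1}/\ell)^3B_{\ell+\rho}$. So it suffices to prove the version without bumps, with exponent $-17$. On the later half of $[r,t]$ we have $\rho_1\approx\rho$, and the bound is clear. On the earlier half the first factor is $\lesssim1\wedge d^2/(t-r)$, and $\int\rho_1^{-\theta}\dd t_1\lesssim(t-r)\rho^{-\theta}$.
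\end{proof}

\subsection{The renormalisation constants}

\begin{lemma}\label{lem:constants}
For small $\ga$ the denominators in \eqref{eq:constants} are positive, and $\eps\fc^{(2)}$ and $\fc^{(1)}/\log\eps$ converge. The functions $\fc^{(2)}-c_1(t)$ and $\fc^{(1)}+c_2(t)$ are $O(t^{-1/2})$ and converge for each $t\in(0,T]$. Their versions for the mollified equation obey the same bound and have the same limits.
\end{lemma}

\begin{proof}
By Poisson summation, $\hat K_\ga(\om)=\hat K(\om)+O(\eps^\infty)$ for $|\om|_\infty\le N$. Since $1-\hat K(\om)\gtrsim\eps^2$ for $\om\ne0$ and $\hat K_\ga\le1$, the denominators are positive. Terms of \eqref{eq:constants} in which a summation variable exceeds $N/2$ contribute $O(\eps^\infty)$.

Let $S_s$ have mean zero and Fourier coefficients $\hat K^2\lambda^{-1}e^{-s\lambda}$ for $\om\ne0$. By Parseval's identity, up to $O(\eps^\infty)$,
\[
\fc^{(2)}=S_0(0),\qquad\fc^{(1)}=-2\int_0^\infty J(s)\dd s,\qquad J(s)=\int G_sS_s^2\dd x .
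\]
This is the analogue of \eqref{eq:gauss-constants}. Lemma~\ref{lem:kernel} gives $|\hat S_s(\om)|\lesssim|\om|^{-2}(1+\rho(s)|\om|)^{-18}$, and hence $|S_s|\lesssim\rho(s)^{-1}\wedge\rho(s)^{-18}$.

In Fourier variables, $\eps S_0(0)$ is a dominated Riemann sum of mesh $\eps$, so it converges. Likewise $sJ(s)$ is a dominated Riemann sum of mesh $\sqrt s$, which converges when $s\to0$ and $\eps^2/s\to0$. Together with the bound on $S_s$, this shows that $\fc^{(1)}/\log\eps$ converges.

Integrating each Fourier mode in time gives
\begin{gather*}
c_1(t)=\tfrac12\nu^2\bigl(S_0(0)-S_{2t}(0)+t/4\bigr),\\
\Gamma_0\bigl((t-s,0),(t,x)\bigr)=\tfrac12\nu^2(S_s+S^\flat)(x),\qquad S^\flat=\tfrac14(t-s)-S_{2t-s}=O(t^{-1/2}).
\end{gather*}
Since $\frac12\nu^2=1+O(\ga^4)$, formula \eqref{eq:c2} yields, up to errors $O(\ga)$,
\begin{align*}
\fc^{(2)}-c_1(t)&=S_{2t}(0)-t/4,\\
\fc^{(1)}+c_2(t)&=2\int_0^t\!\!\int G_s\,S^\flat(2S_s+S^\flat)\dd x\dd s-2\int_t^\infty J(s)\dd s .
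\end{align*}
These are $O(t^{-1/2})$ and $O(1+|\log t|)$ respectively. The same formulas hold for the mollified equation. For fixed $s>0$, $G_s\to\tilde G_s$ uniformly, and $S_s$ and $\tilde S_s$ converge uniformly to a common limit. Dominated convergence completes the proof.
\end{proof}

\begin{thebibliography}{GMW25}
\small

\bibitem[BCD11]{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem[BG20]{BG} N.~Barashkov and M.~Gubinelli. A variational method for $\Phi^4_3$. \emph{Duke Math. J.} \textbf{169} (2020).

\bibitem[BPRS93]{BPRS} L.~Bertini, E.~Presutti, B.~R\"udiger and E.~Saada. Dynamical fluctuations at the critical point: convergence to a nonlinear stochastic PDE. \emph{Teor. Veroyatnost. i Primenen.} \textbf{38} (1993), 689--741.

\bibitem[CC18]{CC} R.~Catellier and K.~Chouk. Paracontrolled distributions and the 3-dimensional stochastic quantization equation. \emph{Ann. Probab.} \textbf{46} (2018).

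\bibitem[EH19]{EH} D.~Erhard and M.~Hairer. Discretisation of regularity structures. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{55} (2019).

\bibitem[EK86]{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov processes: characterization and convergence}. Wiley, 1986.

\bibitem[EX22]{EX} D.~Erhard and W.~Xu. Weak universality of dynamical $\Phi^4_3$: polynomial potential and general smoothing mechanism. \emph{Electron. J. Probab.} \textbf{27} (2022).

\bibitem[FG19]{FG} M.~Furlan and M.~Gubinelli. Weak universality for a class of 3d stochastic reaction-diffusion models. \emph{Probab. Theory Related Fields} \textbf{173} (2019).

\bibitem[FR95]{FR} J.~Fritz and B.~R\"udiger. Time dependent critical fluctuations of a one-dimensional local mean field model. \emph{Probab. Theory Related Fields} \textbf{103} (1995).

\bibitem[GIP15]{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} \textbf{3} (2015), e6.

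\bibitem[GLP99]{GLP} G.~Giacomin, J.~L.~Lebowitz and E.~Presutti. Deterministic and stochastic hydrodynamic equations arising from simple microscopic model systems. In \emph{Stochastic partial differential equations: six perspectives}, Amer. Math. Soc., 1999.

\bibitem[GMW23]{GMW2} P.~Grazieschi, K.~Matetski and H.~Weber. Martingale-driven integrals and singular SPDEs. arXiv:2303.10245.

\bibitem[GMW25]{GMW} P.~Grazieschi, K.~Matetski and H.~Weber. The dynamical Ising-Kac model in 3D converges to $\Phi^4_3$. \emph{Probab. Theory Related Fields} (2025), 671--778. arXiv:2303.10242.

\bibitem[Hai14]{Hai} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} \textbf{198} (2014).

\bibitem[HM18]{HM} M.~Hairer and K.~Matetski. Discretisations of rough stochastic PDEs. \emph{Ann. Probab.} \textbf{46} (2018), 1651--1709.

\bibitem[HX18]{HX} M.~Hairer and W.~Xu. Large-scale behavior of three-dimensional continuous phase coexistence models. \emph{Comm. Pure Appl. Math.} \textbf{71} (2018).

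\bibitem[KUH63]{KUH} M.~Kac, G.~E.~Uhlenbeck and P.~C.~Hemmer. On the van der Waals theory of the vapor-liquid equilibrium.~I. \emph{J. Math. Phys.} \textbf{4} (1963).

\bibitem[LLP80]{LLP} E.~Lenglart, D.~L\'epingle and M.~Pratelli. Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales. In \emph{S\'eminaire de Probabilit\'es XIV}, Lecture Notes in Math. 784, Springer, 1980.

\bibitem[MoW20]{MoW} A.~Moinat and H.~Weber. Space-time localisation for the dynamic $\Phi^4_3$ model. \emph{Comm. Pure Appl. Math.} \textbf{73} (2020).

\bibitem[MW17a]{MW2} J.-C.~Mourrat and H.~Weber. Convergence of the two-dimensional dynamic Ising-Kac model to $\Phi^4_2$. \emph{Comm. Pure Appl. Math.} \textbf{70} (2017).

\bibitem[MW17b]{MW3} J.-C.~Mourrat and H.~Weber. The dynamic $\Phi^4_3$ model comes down from infinity. \emph{Comm. Math. Phys.} \textbf{356} (2017), 673--753.

\bibitem[MWX17]{MWX} J.-C.~Mourrat, H.~Weber and W.~Xu. Construction of $\Phi^4_3$ diagrams for pedestrians. In \emph{From particle systems to partial differential equations}, Springer Proc. Math. Stat. 209 (2017), 1--46.

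\end{thebibliography}

\end{document}
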